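\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\StMod}{StMod}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kos}{/\!\!/}
\newcommand{\sD}{\mathsf D}
\newcommand{\sI}{\mathsf I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
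\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\title[Tensor ideals and varieties under bosonization]{Tensor ideals and varieties for quantum linear spaces over nonsemisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pevtsova and Witherspoon proved a tensor product formula for support varieties, and classified thick tensor ideals, for tensor products of Taft algebras. We extend both theorems to the bosonization of any quantum linear space over a base that need not be semisimple, for instance any finite group scheme in any characteristic. The formula holds for infinite dimensional modules, and localizing tensor ideals are classified as well. The main step is a change of base theorem that applies to all connected graded braided Hopf algebras of diagonal type.
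\end{abstract}

\maketitle

\section{Introduction}

The quantum elementary abelian groups of \cite{PW} are obtained by adjoining nilpotent skew primitive elements to the semisimple group algebra of $(\Z/\ell\Z)^n$. The same construction makes sense over any finite dimensional Hopf algebra $K$. A {\em Yetter--Drinfeld pair} for $K$ consists of a grouplike element $g$ and a character $\chi$ such that
\begin{equation}\label{eq:YD}
\sum h_1\chi(h_2)\,g=g\sum\chi(h_1)h_2\qquad\text{for all }h\in K.
\end{equation}
Take such pairs $(g_1,\chi_1),\dots,(g_n,\chi_n)$ with $\chi_i(g_j)\chi_j(g_i)=1$ for $i\ne j$, and put $q_i=\chi_i(g_i)$. Take integers $N_i\ge2$ with $\binom{N_i}{j}_{q_i}=0$ for $0<j<N_i$; for example, $N_i$ may be the order of $q_i$ when $q_i\neq1$. Let $A$ be generated by $K$ and $x_1,\dots,x_n$ with relations
\begin{equation}\label{eq:A}
hx_i=\sum\chi_i(h_1)\,x_ih_2,\qquad x_ix_j=\chi_j(g_i)\,x_jx_i\ \ (i\ne j),\qquad x_i^{N_i}=0 .
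\end{equation}
This is a Hopf algebra with $\Delta(x_i)=x_i\ot1+g_i\ot x_i$. It is the bosonization over $K$ of a {\em quantum linear space} \cite{AS}. The following cases are worth keeping in mind.
\begin{itemize}
\item[$\circ$] For $K=k(\Z/\ell\Z)^n$ and $\chi_i(g_j)=q^{\delta_{ij}}$ we get the algebras of \cite{PW}.
\item[$\circ$] For $K=kG$ we get pointed Hopf algebras over any finite group $G$, whose order may be divisible by the characteristic of $k$.
\item[$\circ$] For $n=0$ and $K$ cocommutative we get the finite group schemes.
\end{itemize}

In this generality the full cohomology ring gives the wrong varieties \cite{BW}. Following Nakano, Vashaw and Yakimov \cite{NVY2}, for a finite dimensional Hopf algebra $H$ we use the (even) {\em categorical center}
\[
C_H=\{\zeta\in\coh^{\rm ev}(H,k)\mid \zeta\ot S=S\ot\zeta\text{ in }\Ext^*_H(S,S)\text{ for all simple }S\}.
\]
We write $V_H(M)\subset\Proj C_H$ for the resulting support of a module $M$ (see Section~\ref{se:rec}). Conjecture~E of \cite{NVY2} predicts that $V_H$ always classifies the thick tensor ideals of $\stmod H$. Our hypothesis on the base is that this holds for its tensor square.

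\begin{defn}
$H$ has {\em property} (T) if $C_H$ is a finitely generated algebra, each $\Ext_H^*(M,N)$ with $M,N$ finite dimensional is a finitely generated $C_H$-module, and
\[
V_{H\ot H}(M)\subset V_{H\ot H}(N)\quad\text{implies}\quad M\in\Thick^\ot(N)
\]
for all $M,N\in\stmod(H\ot H)$.
\end{defn}

Semisimple Hopf algebras have property (T) trivially. Cocommutative ones have it by \cite{FS,FP,BIKP} (for finite groups, by \cite{BCR}), and commutative ones by \cite{NP2} and \cite[Section~9]{NVY2}. Here we use that each of these classes is closed under tensor squares. The next two theorems are therefore unconditional for all such $K$. They are proved in Sections~\ref{se:product} and~\ref{se:ideal}.

\begin{thm}[Tensor product theorem]\label{thm:tensor}
Suppose that $K$ has property {\rm(T)}, and let $A$ be as in \eqref{eq:A}. Let $\Lambda$ be the direct sum of the simple $A$-modules. For $A$-modules $M,N$ of any dimension,
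\[
V_A(M\ot\Lambda\ot N)=V_A(M)\cap V_A(N).
\]
If $S\ot N\simeq N\ot S$ for all simple $S$, then $V_A(M\ot N)=V_A(M)\cap V_A(N)$.
\end{thm}

\begin{thm}[Classification of tensor ideals]\label{thm:class}
Under the same hypothesis, $V_A$ gives inclusion-preserving bijections
\begin{itemize}
\item[(i)] between thick tensor ideals of $\stmod A$ and specialization closed subsets of $\Proj C_A$;
\item[(ii)] between localizing tensor ideals of $\StMod A$ and all subsets of $\Proj C_A$.
\end{itemize}
The Balmer spectrum of $\stmod A$ is $\Proj C_A$, so \cite[Conjecture~E]{NVY2} holds for $A$.
\end{thm}

The factor $\Lambda$ is needed in general, already for $n=0$ and $K$ commutative \cite{NP1}. Both theorems come from a result that is not confined to quantum linear spaces. Let $B$ be a finite dimensional connected graded braided Hopf algebra of diagonal type over $K$. Then $B$ can also be bosonized over the semisimple algebra $k^\Pi$ of functions on a finite abelian group $\Pi$ (see Section~\ref{ss:bos}).

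\begin{thm}[Change of base]\label{thm:base}
If $K$ and $B\#k^\Pi$ have property {\rm(T)}, then so does $B\#K$. Conversely, if $B\#K$ has property {\rm(T)}, then so does $K$.
\end{thm}

The closest earlier work is that of Negron and Pevtsova \cite{NP1,NP2}. They classified thick tensor ideals, and proved a tensor product formula under a centralizing hypothesis, for \eqref{eq:A} with $k=\mathbb C$, $K=\mathbb C(\Z/\ell\Z)^n$, $\ell$ odd and all $q_i$ equal. Small quantum Borel algebras are studied in the same papers and in \cite{NVY1}. In all these cases the base is a semisimple abelian group algebra. Here there is no restriction on the parameters or on the characteristic, and the base may have support varieties of its own. Finite generation of cohomology over such bases is studied in \cite{AJ}. We do not prove the conjecture of \cite{NVY2} in general, and we verify the hypothesis on $B\#k^\Pi$ only as far as quantum linear spaces require.

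We use neither rank varieties nor hypersurfaces. Instead we show that the diagonal bimodule, twisted by finitely many automorphisms, builds a Koszul object supported on the diagonal. The idea of building such an object from the diagonal comes from commutative algebra \cite{BILP}. Taking cones on the generators $x_i$ is the method of \cite{CI,NP1}, and the local arguments follow \cite{BIK1,BIK2}. To remove the automorphisms we adapt the proof of Zariski's connectedness theorem; see \cite{Sa} for a tensor triangular version of that theorem and \cite{HV} for group actions on spectra.

Section~\ref{se:rec} fixes notation. Section~\ref{se:diag} restates property (T) in terms of the diagonal. In Section~\ref{se:base} we prove Theorem~\ref{thm:base} and apply it to quantum linear spaces. The last two sections deduce Theorems~\ref{thm:tensor} and~\ref{thm:class} and answer a question raised at the end of \cite{PW}.

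Throughout, $k$ is an algebraically closed field of any characteristic, Hopf algebras are finite dimensional, and $\cS$ denotes the antipode. Tensor ideals are two-sided. We write $\Thick^\ot$ and $\Loc^\ot$ for the thick and the localizing tensor ideal generated by a set of objects.

\section{Recollections}\label{se:rec}

\subsection{Varieties and local cohomology}
Let $H$ be a Hopf algebra. Write $\sD(H)$ for the bounded derived category of finite dimensional modules, and $\sI(H)$ for the homotopy category of complexes of injective modules. The category $\sI(H)$ is compactly generated, and injective resolutions identify $\sD(H)$ with its compact objects. It is monoidal with unit $k$. Complete resolutions identify $\StMod H$ with the acyclic complexes, compatibly with tensor products. See \cite{Kr,BK}; these facts do not use cocommutativity.

A homogeneous class $\zeta\in C_H$ acts naturally on each $X\in\sI(H)$ by $\zeta\ot X:X[-|\zeta|]\to X$. We denote the cone by $X\kos\zeta$. Iterating over generators of a homogeneous ideal $\fa$ gives the Koszul object $X\kos\fa\simeq(k\kos\fa)\ot X$, on which $\fa$ acts nilpotently.

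For simple $S$ we have $\zeta\ot S\ot X=S\ot\zeta\ot X$. Hence the objects $M\in\sD(H)$ on which $\fa$ acts nilpotently form a thick tensor ideal. Each such $M$ lies in the thick subcategory generated by $M\kos\fa$. So this ideal equals $\Thick^\ot(k\kos\fa)$, whichever generators are used.

Call a graded subalgebra $C\subset C_H$ {\em sufficient} if it is finitely generated and $\Ext^*_H(M,N)$ is a finitely generated $C$-module for all $M,N\in\sD(H)$. It is enough to check this on simple modules. If some $C$ is sufficient, then so is $C_H$.

Fix a sufficient $C$, and let $\Spec C$ be its set of homogeneous primes. For $\fp\in\Spec C$ there are a localization functor $X\mapsto X_\fp$ and a local cohomology functor $\Gamma_\fp$ on $\sI(H)$. The image $\Gamma_\fp\sI(H)$ consists of those $X$ for which $\Hom^*(M,X)$ is $\fp$-local and $\fp$-torsion for all compact $M$. Put $\supp X=\{\fp\mid\Gamma_\fp X\ne0\}$.

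\begin{prop}\label{prop:BIK}\cite{BIK1,BIK2}
Let $M,N\in\sD(H)$ and $X\in\sI(H)$.
\begin{itemize}
\item[(i)] $\Hom^*(M_\fp,N_\fp)=\Ext_H^*(M,N)_\fp$, and $\supp M$ is the zero locus of the annihilator of $\Ext^*_H(M,M)$. The support of $M\kos\fa$ is the intersection of $\supp M$ with the zero locus of $\fa$.
\item[(ii)] $\Gamma_\fp\sI(H)$ is compactly generated by the objects $(M\kos\fp)_\fp$. If $X$ is a nonzero object of it, then $\supp X=\{\fp\}$ and $X\kos\fp\ne0$.
\item[(iii)] The objects with support in a given specialization closed set form a localizing subcategory generated by compact objects.
\item[(iv)] $X$ lies in the localizing subcategory generated by the objects $\Gamma_\fp X$.
\end{itemize}
\end{prop}

By the discussion above, the subcategories in (iii) are tensor ideals. Their right orthogonals are tensor ideals as well, because compact objects have left and right duals. So tensoring a localization triangle of $k$ with $X$, on either side, gives the localization triangle of $X$. Therefore
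\begin{equation}\label{eq:idem}
X_\fp\simeq k_\fp\ot X\simeq X\ot k_\fp,\qquad \Gamma_\fp X\simeq\Gamma_\fp k\ot X\simeq X\ot\Gamma_\fp k .
\end{equation}

The compact objects supported at the irrelevant ideal are the perfect complexes. Thus the acyclic complexes are exactly the objects with support in $\Proj C$. For an $H$-module $M$, we define $V_H(M)$ to be the support of its complete resolution, taken for $C=C_H$. For finite dimensional $M$ this is the usual support variety.

\subsection{Bosonizations of diagonal type}\label{ss:bos}
Let $(g_1,\chi_1),\dots,(g_r,\chi_r)$ be any Yetter--Drinfeld pairs for $K$. By \eqref{eq:YD} the $g_i$ commute with each other, and so do the $\chi_i$. For $a\in\Z^r$, the products $g^a=\prod g_i^{a_i}$ and $\chi^a=\prod\chi_i^{a_i}$ again form a Yetter--Drinfeld pair.

Let $B=\bigoplus_{a\in\mathbb N^r}B_a$, with $B_0=k$, be a finite dimensional graded Hopf algebra in Yetter--Drinfeld modules over $K$. We say that $B$ is of {\em diagonal type} if $K$ acts on $B_a$ through $\chi^a$ and coacts through $g^a$. Finite dimensional Nichols algebras of sums of one-dimensional Yetter--Drinfeld modules are examples. In the bosonization $B\#K$ (see \cite{Ra}) we have, for $b\in B_a$ and $h\in K$,
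\[
hb=\sum\chi^a(h_1)\,bh_2,\qquad\Delta(b)=\sum b^{(1)}g^{\deg b^{(2)}}\ot b^{(2)} .
\]
The Hopf projection $\pi:B\#K\to K$ has nilpotent kernel, so the two algebras have the same simple modules.

Choose any $\ell\geq1$ with $g_i^\ell=1$ and $\chi_i^\ell=\epsilon$ for all $i$, and put $\Pi=(\Z/\ell\Z)^r$. Sending $h$ to the function $c\mapsto\chi^c(h)$ defines a Hopf map $K\to k^\Pi$. The images of the $g_i$, together with evaluation at the standard generators of $\Pi$, make $B$ a Hopf algebra of diagonal type over $k^\Pi$ with the same braiding. We obtain a Hopf map
\[
\pi_0:B\#K\longrightarrow B\#k^\Pi .
\]
A module over $B\#k^\Pi$ is a $\Pi$-graded $B$-module $M$. On its pullback along $\pi_0$, the algebra $K$ acts on $M_c$ through $\chi^c$.

\section{Preliminaries and the diagonal module}\label{se:diag}

For a Hopf algebra $H$, let
\[
D_H=(H\ot H)\ot_Hk
\]
be the $H\ot H$-module induced along the coproduct. It is isomorphic to $H$ with the action $(a\ot b)\cdot h=ah\cS(b)$. For a finitely generated graded subalgebra $C\subset C_H$, let $\fd_C$ be the kernel of the multiplication map $C\ot C\to C$. It is generated by the elements $c\ot1-1\ot c$, where $c$ runs over generators of $C$.

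\begin{defn}
A {\em diagonal datum} for $H$ consists of a finite group $\Sigma$ of Hopf automorphisms of $H$ and a sufficient subalgebra $C\subset C_H$, fixed pointwise by $\Sigma$, such that in $\sD(H\ot H)$
\[
k\kos\fd_C\in\Thick^\ot\big(D_H^{\,\sigma}\mid\sigma\in\Sigma\times\Sigma\big).
\]
Here $X^\sigma$ denotes the twist of $X$ by $\sigma$.
\end{defn}

The aim of this section is to show that $H$ has a diagonal datum exactly when it has property (T).

\begin{prop}\label{prop:gen}
Let $(\Sigma,C)$ be a diagonal datum for $H$, let $\fp\in\Spec C$, and let $X$ be a nonzero object of $\Gamma_\fp\sI(H)$. Then $\Loc^\ot(X^\sigma\mid\sigma\in\Sigma)=\Gamma_\fp\sI(H)$.
\end{prop}

\begin{proof}
Call the left side $\cL$, and suppose that it is smaller than $\Gamma_\fp\sI(H)$. Since $\cL$ is generated by a set, Bousfield localization \cite{Ne} gives a nonzero object $Y_0\in\Gamma_\fp\sI(H)$ in the right orthogonal $\cL^\perp$. Both $\cL$ and $\cL^\perp$ are stable under $\Sigma$ and under tensoring with compact objects on either side.

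For $U,Y\in\sI(H)$, let $H\ot H$ act on the complex $\Hom_k(U,Y)$ by $((a\ot b)f)(u)=af(\cS(b)u)$. Its terms are injective, so
\[
F_{U,Y}(N)=\coh^*\Hom_{H\ot H}(N,\Hom_k(U,Y))
\]
is a cohomological functor of $N\in\sD(H\ot H)$, with values in graded $C\ot C$-modules. By adjunction,
\begin{align}
F_{U,Y}(D_H)&\simeq\Hom^*(U,Y),\label{eq:F1}\\
F_{U,Y}(M\boxtimes M')&\simeq\Hom^*_k\big(\coh^*(k\ot_H(M'\ot U)),\,\Hom^*(M,Y)\big),\label{eq:F2}
\end{align}
naturally in $M,M'\in\sD(H)$. Tensoring $N$ with a simple module $S\boxtimes S'$ has the same effect on $F_{U,Y}(N)$ as tensoring $U$ and $Y$ with suitable simple modules. Hence the $N$ with $F_{U,Y}(N)=0$ for all $U\in\cL$ and $Y\in\cL^\perp$ form a thick tensor ideal. By \eqref{eq:F1} it contains the twists of $D_H$. Therefore
\begin{equation}\label{eq:F3}
F_{U,Y}(N\kos\fd_C)=0\qquad\text{for all }N\in\sD(H\ot H),\ U\in\cL,\ Y\in\cL^\perp .
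\end{equation}

Take $U=S'\ot(X\kos\fp)$ and $Y=S\ot(Y_0\kos\fp)$, with simple modules $S,S'$ chosen so that
\[
E'=\coh^*(k\ot_HU)\ne0,\qquad E=\Hom^*(k,Y)\ne0 .
\]
Such an $S$ exists because the simple modules generate $\sI(H)$. To find $S'$, note that the linear dual of $k\ot_HU$ is $\Hom_H(S',(X\kos\fp)^*)$, and that $(X\kos\fp)^*$ is a noncontractible complex of injectives. The $C$-modules $E$ and $E'$ are $\fp$-local and are killed by a power $\fp^s$. By \eqref{eq:F2}, $F_{U,Y}(k)=\Hom_k^*(E',E)$, with the two copies of $C$ acting on $E$ and on $E'$.

Choose a maximal sequence $t_1,\dots,t_d$ of homogeneous elements of $C$ that are algebraically independent modulo $\fp$. Put $P_j=k[t_1,\dots,t_j]$ and $z_j=t_j\ot1-1\ot t_j$. Both $E$ and $E'$ are modules over the graded fraction field of $P_j$, so $\Ext^1_{P_j}(E',E)=0$. Thus $z_j$ acts surjectively on $\Hom^*_{P_{j-1}}(E',E)$, with kernel $\Hom^*_{P_j}(E',E)$. By induction on $j$, for $N=k\kos(z_1,\dots,z_d)$ we have, up to a shift,
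\[
F_{U,Y}(N)\simeq\Hom^*_{P_d}(E',E).
\]

Let $\fP$ be the preimage of $\fp$ under multiplication $C\ot C\to C$. The module just computed is a module over $(C/\fp^s)_\fp\ot_{P_d}(C/\fp^s)_\fp$, which is finite over a graded field. So its localization at $\fP$ is killed by a power of $\fP$. That localization is nonzero. Indeed, $E'$ maps onto a shift of the graded residue field at $\fp$, a shift of that field embeds in $E$, and the composite has annihilator $\fP$.

A nilpotent operator on a nonzero module is not invertible. So the cone on $N$ of any homogeneous element of $\fP$ again has the property that $F_{U,Y}(-)_\fP$ is nonzero and killed by a power of $\fP$. Since $\fd_C\subset\fP$, iterating gives $F_{U,Y}(N\kos\fd_C)\neq0$. This contradicts \eqref{eq:F3}.
\end{proof}

The next lemma lets us discard $\Sigma$. Here it matters that $C_H$ is the whole categorical center.

\begin{lem}\label{lem:conn}
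Suppose that $C_H$ is sufficient, and let $\fq\in\Spec C_H$. Then $\Gamma_\fq\sI(H)$ is not a product $\cL'\times\cL''$ of tensor ideals each containing a nonzero object $M_\fq$ with $M\in\sD(H)$.
\end{lem}

\begin{proof}
All objects and modules in this proof are localized at $\fq$, and a hat denotes graded $\fq$-adic completion. For simple $S$ put $E_S=\Ext^*_H(S,S)$. Consider the $C_H$-linear map
\[
\delta=(\delta_S):E_k\longrightarrow\bigoplus_SE_S,\qquad\delta_S(u)=u\ot S-S\ot u .
\]
Its kernel in even degrees is $C_H$. Completion is exact on finitely generated modules, so the kernel of $\widehat\delta$ in degree zero is the local ring $(\widehat C_H)^0$.

Let $a_1,\dots,a_s$ be homogeneous generators of $\fq$. The objects $T_m=(k\kos a_1^m)\ot\cdots\ot(k\kos a_s^m)$ form a tower, with compatible maps $\iota_m:k\to T_m$. We claim that composition with $S\ot\iota_m$ gives an isomorphism
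\begin{equation}\label{eq:formal}
\widehat E_S\simeq\varprojlim_m\Ext_H^*(S,S\ot T_m).
\end{equation}
Let $E^j_m$ be the module on the right formed with the first $j$ factors of $T_m$. There are exact sequences of towers
\[
0\to E_m^{j-1}/a_j^mE_m^{j-1}\to E_m^j\to\ker(a_j^m\mid E_m^{j-1})\to0 .
\]
The transition maps of the last tower include multiplication by $a_j$. Since each $E_m^{j-1}$ is Noetherian, that tower is pro-zero. By induction on $j$, the tower $\{E^j_m\}$ is pro-isomorphic to $\{E_S/(a_1^m,\dots,a_j^m)E_S\}$. This proves \eqref{eq:formal}.

Suppose that there is a decomposition as in the statement, and let $e_X$ be the projection of $X\in\Gamma_\fq\sI(H)$ onto its component in $\cL'$. It is natural in $X$ and commutes with tensoring on either side. By \eqref{eq:formal} for $S=k$, there is $u\in\widehat E_k$ of degree zero with $\iota_mu=e_{T_m}\iota_m$ for all $m$.

Let $X=M_\fq$ be $\fq$-torsion, with $M\in\sD(H)$. A power of $\fq$ acts as zero on $X$, so $u\ot X$ is defined, and
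\[
(\iota_m\ot X)(u\ot X)=e_{T_m\ot X}(\iota_m\ot X)=(\iota_m\ot X)\,e_X .
\]
For large $m$ all the $a_i^m$ act as zero on $X$, and then $\iota_m\ot X$ is a split monomorphism. Hence $u\ot X=e_X$. Applying this to $T_m$ and $S\ot T_m$ gives
\[
\widehat\delta_S(u)\ot T_m=e_{S\ot T_m}-S\ot e_{T_m}=0 .
\]
Thus $(S\ot\iota_m)\,\widehat\delta_S(u)=0$ for all $m$, and $\widehat\delta(u)=0$ by \eqref{eq:formal}. So $u$ lies in a local ring, and one of $u$ and $1-u$ is a unit. But $u$ acts as zero on a nonzero object of $\cL''$, and $1-u$ acts as zero on a nonzero object of $\cL'$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:thick}
Suppose that $H$ has a diagonal datum $(\Sigma,C)$. Let $M,N\in\sD(H)$ satisfy $\supp M\subset\supp N$ in $\Spec C_H$. Then $M\in\Thick^\ot(N)$.
\end{prop}

\begin{proof}
Fix $\fq\in\supp N$, and let $\Sigma_\fq$ be its stabilizer in $\Sigma$. The category $\Gamma_\fq\sI(H)$ is contained in $\Gamma_{\fq\cap C}\sI(H)$. Apply Proposition~\ref{prop:gen} and then the functor $\Gamma_\fq$. By \eqref{eq:idem}, we find that the $\Sigma_\fq$-twists of any nonzero object of $\Gamma_\fq\sI(H)$ generate it as a localizing tensor ideal.

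Let $\cN\subset\sD(H)$ be the tensor ideal of objects whose localization at $\fq$ vanishes. Let $\cI$ be the thick tensor ideal generated by $\cN$ and $N\kos\fq$. It is strictly larger than $\cN$. Choose a subset $\Theta\subset\Sigma_\fq$ containing $1$, of the largest possible size, such that
\[
\cM=\bigcap_{\sigma\in\Theta}\cI^\sigma\ne\cN .
\]
Let $\cM=\cM_1,\dots,\cM_t$ be the distinct $\Sigma_\fq$-twists of $\cM$. By maximality of $\Theta$, we have $\cM_i\cap\cM_j=\cN$ for $i\ne j$.

Let $L\in\cM_i$ and $L'\in\cM_j$ with $i\ne j$. The dual $L^*$ is a summand of $L^*\ot L\ot L^*$, so it lies in $\cM_i$. Hence $L'\ot L^*\in\cN$, and $\Ext_H^*(L,L')_\fq=0$. Let $\cL_i$ be the localizing subcategory generated by the objects $L_\fq$ with $L\in\cM_i$. The $\cL_i$ are tensor ideals, and they are mutually orthogonal because their compact generators are. By the first paragraph they jointly generate $\Gamma_\fq\sI(H)$, which is therefore their product. Lemma~\ref{lem:conn} forces $t=1$. So
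\[
\Gamma_\fq\sI(H)=\cL_1\subset\Loc^\ot(N).
\]

This holds for every $\fq\in\supp M$, so $M\in\Loc^\ot(N)$ by Proposition~\ref{prop:BIK}(iv). Since $M$ and $N$ are compact, $M\in\Thick^\ot(N)$ by \cite{Ne}.
\end{proof}

\begin{thm}\label{thm:T}
The following are equivalent for a Hopf algebra $H$.
\begin{itemize}
\item[(i)] $H$ has a diagonal datum.
\item[(ii)] $H$ has property {\rm(T)}.
\item[(iii)] $(\{1\},C_H)$ is a diagonal datum for $H$.
\end{itemize}
The class of such Hopf algebras is closed under tensor products.
\end{thm}

\begin{proof}
We have $D_{H\ot H'}=D_H\boxtimes D_{H'}$, and likewise for the Koszul objects. By the K\"unneth formula, diagonal data $(\Sigma,C)$ for $H$ and $(\Sigma',C')$ for $H'$ give a diagonal datum $(\Sigma\times\Sigma',C\ot C')$ for $H\ot H'$. This proves the last assertion. With Proposition~\ref{prop:thick} for $H\ot H$, it also shows that (i) implies (ii). Clearly (iii) implies (i).

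Assume (ii). Testing on the simple modules $S\boxtimes k$ and $k\boxtimes S$ shows that $C_{H\ot H}$ is spanned by $C_H\ot C_H$ and by products of two odd classes that commute with all simple modules. The square of such a product is zero or lies in $C_H\ot C_H$. So $C_{H\ot H}$ and $C_H\ot C_H$ have the same homogeneous spectrum.

Now $\Ext^*_{H\ot H}(D_H,k)=\coh^*(H,k)$, on which $C_H\ot C_H$ acts through multiplication. Hence $\supp D_H$ contains the zero locus of $\fd_{C_H}$, which is $\supp(k\kos\fd_{C_H})$. The ideal $\Thick^\ot(D_H)$ contains the perfect complexes, since the tensor product of $D_H$ with a free module is free. The quotient of $\sD(H\ot H)$ by the perfect complexes is $\stmod(H\ot H)$. So (ii) gives $k\kos\fd_{C_H}\in\Thick^\ot(D_H)$, which is (iii).
\end{proof}

\section{Change of base}\label{se:base}

\subsection{The general case}
In this subsection $B$ is as in Section~\ref{ss:bos}, and
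\[
A=B\#K,\qquad A_0=B\#k^\Pi .
\]
Modules and cohomology classes of $A_0$ and of $K$ are pulled back to $A$ along $\pi_0$ and $\pi$ without change of notation. We will show that the diagonal modules of $A_0$ and $K$ multiply to an iterated extension of twisted diagonal modules of $A$.

\begin{lem}\label{lem:comm}
Let $M$ be an $A_0$-module and $W$ a $K$-module. The map
\[
W\ot M\longrightarrow M\ot W,\qquad w\ot m\longmapsto m\ot g^{-c}w\quad(m\in M_c),
\]
is an isomorphism of $A$-modules, natural in $M$ and $W$. In particular, every class in $\coh^{\rm ev}(A_0,k)$ pulls back to an element of $C_A$.
\end{lem}

\begin{proof}
The map is $K$-linear by \eqref{eq:YD} for the pair $(g^c,\chi^c)$. An element $b\in B_a$ acts by $w\ot m\mapsto g^aw\ot bm$ on the source and by $m\ot w\mapsto bm\ot w$ on the target. So the map is $B$-linear too.

Apply it to the terms of a Yoneda extension of $A_0$-modules representing a class $\zeta$. It is the identity on the two end terms, so $W\ot\zeta=\zeta\ot W$. Every simple $A$-module is a $K$-module, and so $\zeta\in C_A$.
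\end{proof}

The pullback of $C_K$ also lies in $C_A$. Let $C\subset C_A$ be the subalgebra generated by the pullbacks of $C_{A_0}$ and $C_K$.

\begin{lem}\label{lem:fg}
If $C_{A_0}$ and $C_K$ are sufficient, then so is $C$.
\end{lem}

\begin{proof}
Let $\zeta_1,\dots,\zeta_s$ be homogeneous generators of $C_{A_0}$ of positive degree. Then $k\kos(\zeta_1,\dots,\zeta_s)$ is a perfect complex over $A_0$. The indecomposable projective $A_0$-modules pull back to the induced modules $A\ot_K\chi^c$.

Let $S,S'$ be simple $A$-modules. By the tensor identity, $S\kos(\zeta_1,\dots,\zeta_s)$ lies in the thick subcategory generated by the modules $A\ot_K(\chi^c\ot S)$. Each module
\[
\Ext^*_A(A\ot_K(\chi^c\ot S),S')\simeq\Ext_K^*(\chi^c\ot S,S')
\]
is finitely generated over $C_K$. So $\Ext^*_A(S\kos(\zeta_1,\dots,\zeta_s),S')$ is finitely generated over $C$.

For any $N\in\sD(A)$, the quotient of $\Ext_A^*(N,S')$ by $\zeta_i$ embeds, up to a shift, in $\Ext_A^*(N\kos\zeta_i,S')$. If the latter is finitely generated, then so is $\Ext^*_A(N,S')$, by the graded Nakayama lemma. Removing the $\zeta_i$ one at a time shows that $\Ext_A^*(S,S')$ is finitely generated over $C$.
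\end{proof}

For $t\in\Hom(\Pi,k^\times)$, let $\sigma_t$ be the Hopf automorphism of $A$ that fixes $K$ and multiplies $B_a$ by $t(a)$. These automorphisms form a finite group $\Sigma$. The corresponding automorphisms of $A_0$ are inner, being conjugation by $t\in k^\Pi$. Hence $\Sigma$ fixes $C$ pointwise.

\begin{lem}\label{lem:diag}
The $A\ot A$-module $D_{A_0}\ot D_K$ has a filtration whose quotients are twists of $D_A$ by elements of $\Sigma\times\Sigma$.
\end{lem}

\begin{proof}
Make $A_0\ot K$ an $A$-bimodule through the algebra map $\iota=(\pi_0\ot\pi)\Delta$. Regard it as an $A\ot A$-module by means of the antipode. It differs from $D_{A_0}\ot D_K$ only in that the second copy of $A$ acts through the opposite coproduct. Lemma~\ref{lem:comm}, applied to the second copy, gives an isomorphism between the two actions. By naturality, this isomorphism commutes with the action of the first copy. So it suffices to filter the bimodule $A_0\ot K$.

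Let $\delta_c\in k^\Pi$ be the characteristic function of $c$. Let $\phi^c$ be the algebra automorphism $h\mapsto\sum\chi^c(h_1)h_2$ of $K$. For $b\in B$ and $h\in K$ we have
\[
\iota(b)=b\ot1,\qquad\iota(h)=\sum_{c\in\Pi}\delta_c\ot\phi^c(h).
\]
Identify $k^\Pi$ with $k^\Pi\ot1$. Then $\iota(bh)\delta_c=b\delta_c\ot\phi^c(h)$, so the map $A\ot k^\Pi\to A_0\ot K$, $y\ot f\mapsto\iota(y)f$, is bijective. Moreover, for $f\in k^\Pi$ and $b\in B_a$,
\[
f\,\iota(h)=\iota(h)\,f,\qquad f\,\iota(b)=\iota(b)\,f(a+\cdot\,).
\]

Translations by elements of $\Pi$ commute, so $k^\Pi$ has a complete flag $(F_j)$ of subspaces stable under translation. The formulas above show that each $\iota(A)F_j$ is a sub-bimodule. If $\Pi$ acts on $F_j/F_{j-1}$ by the character $t$, then $\iota(A)F_j/\iota(A)F_{j-1}$ is the bimodule $A$ with its right action twisted by $\sigma_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
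Suppose that $K$ and $A_0$ have property (T). By Theorem~\ref{thm:T} it is enough to show that $(\Sigma,C)$ is a diagonal datum for $A$. The algebra $C$ is sufficient by Lemma~\ref{lem:fg}. Let $\cI\subset\sD(A\ot A)$ be the thick tensor ideal generated by the twists of $D_A$.

Note that $A\ot A$ is the bosonization of $B\ot B$ over $K\ot K$. By Lemma~\ref{lem:comm}, objects pulled back from $\sD(A_0\ot A_0)$ therefore commute, under tensor product, with objects pulled back from $\sD(K\ot K)$. It follows that
\[
\{W\in\sD(K\ot K)\mid D_{A_0}\ot W\in\cI\}
\]
is a two-sided thick tensor ideal. It contains $D_K$ by Lemma~\ref{lem:diag}, and hence contains $k\kos\fd_{C_K}$ by Theorem~\ref{thm:T}(iii). For the same reason,
\[
\{M\in\sD(A_0\ot A_0)\mid M\ot(k\kos\fd_{C_K})\in\cI\}
\]
is a thick tensor ideal. We have just seen that it contains $D_{A_0}$, so it contains $k\kos\fd_{C_{A_0}}$. Thus
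\[
(k\kos\fd_{C_{A_0}})\ot(k\kos\fd_{C_K})\in\cI .
\]
This is a Koszul object on a generating set of $\fd_C$, as required.

Conversely, suppose that $A$ has property (T). Restriction to the Hopf subalgebra $K$ is monoidal and is split by pullback along $\pi$. It therefore maps $C_A$ onto $C_K$, and $\Ext_A^*(S,S')$ onto $\Ext^*_K(S,S')$ for simple $S,S'$. So $C_K$ is sufficient. The restriction of $D_A$ to $K\ot K$ is a direct sum of modules $bK\simeq(\chi^a\boxtimes k)\ot D_K$, where $0\neq b\in B_a$. Restricting the relation $k\kos\fd_{C_A}\in\Thick^\ot(D_A)$ now gives $k\kos\fd_{C_K}\in\Thick^\ot(D_K)$.
\end{proof}

\subsection{Quantum linear spaces}
One computation remains, in rank one. Let $N\ge2$ and $q\in k^\times$ satisfy $\binom Nj_q=0$ for $0<j<N$. In particular $q^N=1$.

\begin{prop}\label{prop:rank1}
Let $B=k[x]/(x^N)$, with $x$ primitive of degree one and with braiding given by $q$. Let $\Pi=\Z/\ell\Z$, where $2N$ divides $\ell$. Then $A_0=B\#k^\Pi$ has property {\rm(T)}.
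\end{prop}

\begin{proof}
Write $\langle d\rangle$ for raising degrees by $d$. Let $y$ be the class of the extension
\[
0\to k\langle N\rangle\to B\langle1\rangle\xrightarrow{\ x\ }B\to k\to0 ,
\]
and put $\zeta=y^\ell\in\coh^{2\ell}(A_0,k)$. By Lemma~\ref{lem:comm}, applied with $K=k^\Pi$, we have $\zeta\in C_{A_0}$. The class $\zeta$ induces a periodicity on the minimal resolutions of the simple modules, so $k[\zeta]$ is sufficient. Let $\Sigma$ be the group of automorphisms $x\mapsto\omega x$ with $\omega^{N\ell}=1$. It fixes $\zeta$. We show that $(\Sigma,k[\zeta])$ is a diagonal datum.

An $A_0\ot A_0$-module is a $\Pi\times\Pi$-graded module over the commutative ring $Q=k[x_1,x_2]/(x_1^N,x_2^N)$. Give $Q$ also the $\Z$-grading by total degree. For a $\Z$-graded $Q$-module $M$, put $\Phi(M)=M\ot k\Pi$. For $m\in M_d$ and $a\in\Pi$, place $m\ot[a]$ in bidegree $(d+a,-a)$, and set
\[
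x_1(m\ot[a])=x_1m\ot[a],\qquad x_2(m\ot[a])=x_2m\ot[a-1].
\]
Then $\Phi$ is an exact functor to $A_0\ot A_0$-modules, and $\Phi(M\langle d\rangle)\simeq\Phi(M)\ot(k\langle d\rangle\boxtimes k)$.

Let $L_\omega=Q/(x_1-\omega x_2)$. The vector
\[
v=\sum_{a\in\Pi}(-1)^aq^{-a(a+1)/2}\,1\ot[a]\ \in\ \Phi(L_1)
\]
is well defined because $2N$ divides $\ell$. It is invariant under $\Delta(k^\Pi)$, and it is killed by $\Delta(x)=x\ot1+g\ot x$, where $g$ acts in degree $a$ by $q^a$. Since $v$ generates $\Phi(L_1)$, which has dimension $N\ell$, we get $\Phi(L_1)\simeq D_{A_0}$. Hence, for $\omega^{N\ell}=1$, the module $\Phi(L_\omega)$ is a twist of $D_{A_0}$ by an element of $\Sigma\times\Sigma$.

Let $y_1,y_2\in\Ext_Q^2(k,k\langle N\rangle)$ be the copies of $y$ for the two variables. We claim that the extension
\[
0\to k\langle N\rangle\to L_\omega\langle1\rangle\xrightarrow{\ x_2\ }L_\omega\to k\to0
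\]
has class $\omega^Ny_1+y_2$. Let $e_1,e_2$ be the free generators mapping to $x_1,x_2$ in the minimal resolution of $k$. The relations between them are generated by $x_1^{N-1}e_1$, $x_2^{N-1}e_2$ and $x_1e_2-x_2e_1$, and $y_1,y_2$ are dual to the first two. The lift $e_1\mapsto\omega$, $e_2\mapsto1$ sends these three relations to $\omega^Nx_2^{N-1}$, $x_2^{N-1}$ and $0$. This proves the claim.

It follows that the cone of $\omega^Ny_1+y_2$ is a shift of the complex $L_\omega\langle1\rangle\to L_\omega$. Since $\ell$ is even,
\[
y_2^\ell-y_1^\ell=\prod_\eta(\eta y_1+y_2),
\]
where $\eta$ runs over the roots of $\eta^\ell=1$, counted with multiplicity. Each $\eta$ is of the form $\omega^N$ with $\omega^{N\ell}=1$. By the octahedral axiom, the cone of $y_2^\ell-y_1^\ell$ lies in the thick subcategory generated by the modules $L_\omega\langle d\rangle$.

Finally, $\Phi(k)=\Phi(k\langle N\ell\rangle)=\bigoplus_ak\langle a\rangle\boxtimes k\langle-a\rangle$. If $x_2M=0$, then $\Phi(M)$ splits according to the second degree, and its component of second degree $0$ is $M\boxtimes k$. If $x_1M=0$, it splits according to the first degree, with component $k\boxtimes M$ in first degree $0$. So $\Phi(y_1^\ell)$ and $\Phi(y_2^\ell)$ respect the decomposition of $\Phi(k)$, and on the summand $a=0$ they are $\zeta\ot1$ and $1\ot\zeta$. Hence $k\kos(1\ot\zeta-\zeta\ot1)$ is, up to a shift, a summand of the image under $\Phi$ of the cone above. It therefore lies in the thick tensor ideal generated by the twists of $D_{A_0}$. Theorem~\ref{thm:T} finishes the proof.
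\end{proof}

\begin{cor}\label{cor:QLS}
The Hopf algebra $A$ of \eqref{eq:A} has property {\rm(T)} if and only if $K$ does.
\end{cor}

\begin{proof}
Let $A'\subset A$ be the Hopf subalgebra generated by $K$ and $x_1,\dots,x_{n-1}$. Extend $\chi_n$ to $A'$ by $\chi_n(x_i)=0$. Condition \eqref{eq:YD} can be checked on algebra generators, and for $h=x_i$ it says $\chi_n(g_i)\chi_i(g_n)=1$. So $(g_n,\chi_n)$ is a Yetter--Drinfeld pair for $A'$, and
\[
A=k[x_n]/(x_n^{N_n})\,\#\,A' .
\]
Choose $\ell$ divisible by $2N_n$ and by the orders of $g_n$ and $\chi_n$. By Theorem~\ref{thm:base} and Proposition~\ref{prop:rank1}, $A$ has property (T) if and only if $A'$ does. Now use induction on $n$.
\end{proof}

\section{Tensor product property}\label{se:product}

From now on $A$ is as in \eqref{eq:A}, $K$ has property (T), and supports are taken in $\Spec C_A$. By Corollary~\ref{cor:QLS} and Theorem~\ref{thm:T}, the pair $(\{1\},C_A)$ is a diagonal datum. Proposition~\ref{prop:gen} then says that
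\begin{equation}\label{eq:min}
\Loc^\ot(X)=\Gamma_\fp\sI(A)\qquad\text{for every nonzero }X\in\Gamma_\fp\sI(A).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Let $X,Y$ be complete resolutions of $M,N$. By \eqref{eq:idem},
\[
\Gamma_\fp(X\ot\Lambda\ot Y)\simeq\Gamma_\fp X\ot\Lambda\ot\Gamma_\fp Y .
\]
This gives $V_A(M\ot\Lambda\ot N)\subset V_A(M)\cap V_A(N)$.

For the other inclusion, suppose that the displayed object is zero and that $\Gamma_\fp X\ne0$. The simple modules generate $\sI(A)$, so $\Gamma_\fp X$ belongs to
\[
\{U\mid U\ot Z\ot\Gamma_\fp Y=0\text{ for all }Z\in\sI(A)\}.
\]
This is a localizing tensor ideal. By \eqref{eq:min} it contains $\Gamma_\fp k$, and hence $\Gamma_\fp Y=0$.

If $N$ commutes with the simple modules, then $M\ot\Lambda\ot N\simeq M\ot N\ot\Lambda$. By \eqref{eq:idem}, and because $k$ is a summand of $\Lambda$, this module has the same support as $M\ot N$.
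\end{proof}

\begin{rem}
A quantum elementary abelian group is of the form $B\#k^\Pi$, so $C_A=\coh^*(A,k)$ by Lemma~\ref{lem:comm}. The same lemma shows that every module commutes with the simple modules. Thus Theorems~\ref{thm:tensor} and~\ref{thm:class} contain the two main theorems of \cite{PW}. They also give, for every $\ell$, the tensor product property for infinite dimensional modules that was left open there.
\end{rem}

\section{Classification of tensor ideals}\label{se:ideal}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
In both parts the maps are
\[
\cI\longmapsto\bigcup_{M\in\cI}V_A(M),\qquad V\longmapsto\{M\mid V_A(M)\subset V\}.
\]
The second map produces tensor ideals by \eqref{eq:idem}.

(i) Every closed subset of $\Proj C_A$ is the variety of the image in $\stmod A$ of a Koszul object $k\kos\fa$. So a specialization closed set is recovered from its ideal. Now let $\cI$ be a thick tensor ideal, and suppose that $V_A(M)\subset\bigcup_{N\in\cI}V_A(N)$. Each of the finitely many generic points of $V_A(M)$ lies in the variety of a module in $\cI$. The direct sum $N$ of these modules satisfies $V_A(M)\subset V_A(N)$. Proposition~\ref{prop:thick}, applied to $M$ and $N\oplus A$, gives $M\in\cI$.

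(ii) Localizing tensor ideals of $\StMod A$ are the same as localizing tensor ideals $\cL$ of $\sI(A)$ that consist of acyclic complexes. If $X\in\cL$ and $\fp\in\supp X$, then $\Gamma_\fp X\in\cL$ by \eqref{eq:idem}. Hence $\Gamma_\fp\sI(A)\subset\cL$ by \eqref{eq:min}. By Proposition~\ref{prop:BIK}(iv), $\cL$ then contains every object whose support lies in that of $\cL$. Every subset occurs, because $\Gamma_\fp k$ has support $\{\fp\}$.

By Theorem~\ref{thm:tensor}, the bijection in (i) takes products of ideals to intersections of subsets. The prime ideals are therefore the ideals $\{M\mid\fp\notin V_A(M)\}$ with $\fp\in\Proj C_A$. The basic closed sets of the Balmer spectrum correspond to the sets $V_A(M)$, which are all the closed subsets of $\Proj C_A$. This gives the homeomorphism.
\end{proof}

We end with the question from the last remark of \cite{PW}. Let $q$ be a primitive $\ell$th root of unity, where $\ell\geq2$, and let
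\[
R_q=k\langle Y_1,Y_2\rangle/(Y_2Y_1-qY_1Y_2,\ Y_1^\ell,\ Y_2^\ell).
\]
The group $G=(\Z/\ell\Z)^2$ acts by rescaling the generators by powers of $q$. The $G$-stable thick subcategories of $\stmod R_q$ are classified in \cite{PW}, where it is asked whether there are any others. There are, so some stability hypothesis is needed in classifications of this kind.

\begin{prop}
The category $\stmod R_q$ has a thick subcategory that is not $G$-stable.
\end{prop}

\begin{proof}
Put $\tau=Y_1-qY_2$. Then $\tau^\ell=0$, and the elements $\tau^aY_2^b$ with $0\le a,b<\ell$ form a basis of $R_q$. So $R_q$ is free over $k[\tau]/(\tau^\ell)$, and the modules that are free over this subalgebra form a thick subcategory of $\stmod R_q$.

For $\mu\in k$, let $M_\mu$ have basis $v_0,\dots,v_{\ell-1}$, with $Y_2v_i=v_{i+1}$ and $Y_1v_i=q^{-i}\mu v_{i+1}$, where $v_\ell=0$. Then $\tau v_i=(q^{-i}\mu-q)v_{i+1}$. For $\mu=1$ this coefficient is nonzero for $0\le i\le\ell-2$, so $M_1$ lies in the subcategory. For $\mu=q$ it vanishes at $i=0$, so $M_q$ does not. But $M_q$ is a twist of $M_1$ by an element of $G$.
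\end{proof}

\end{document}
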